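\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
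\newcommand{\so}{\mathfrak{so}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}

\title{The uniqueness problem for\\ conformally invariant quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,g)$ be a pseudo-Riemannian manifold of dimension $n\geq3$. A natural
quantization is a symbol-preserving isomorphism, built from the conformal class
of~$g$, between symbols and differential operators from $\lambda$-densities to
$\mu$-densities. Such maps are known to exist for generic weights; we determine how
many there are. We show that exactly one of them, defined in all orders, reduces to the
standard ordering at the centre of conformal normal coordinates if and only if
$\mu-\lambda$ is non-resonant. For arbitrary weights, resonant ones included, we prove
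that the natural extensions of a flat equivariant quantization of order $k$ form an
affine space whose dimension depends only on $n$ and $k$, and we compute this
dimension. The extension is unique precisely when $k\leq3$.
\end{abstract}

\section{Introduction}

This article deals with the uniqueness of the conformally invariant correspondence
between symbols and differential operators on a pseudo-Riemannian manifold $(M,g)$ of
dimension $n\geq3$.

Let $\cF_\lambda$ be the space of $\lambda$-densities and $\cD^k_{\lambda,\mu}$ that of
differential operators $\cF_\lambda\to\cF_\mu$ of order at most $k$. Put
$\delta=\mu-\lambda$, and let $\cS^k_\delta$ be the space of $\cF_\delta$-valued
polynomials of degree at most $k$ on $T^*M$. A \emph{quantization of order $k$} is a
linear map
\begin{equation}\label{Q}
Q:\cS^k_\delta\longrightarrow\cD^k_{\lambda,\mu}
\end{equation}
which sends every homogeneous symbol to an operator with that principal symbol. We
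call it \emph{flat} if it is defined on $\bbR^n$ and commutes with the conformal vector
fields. We call it \emph{natural} if it is defined on all manifolds by a universal
formula that depends only on the conformal class $[g]$. We omit $k$ when all orders are
taken together.

Duval and Ovsienko \cite{DO} proved that a flat quantization of order $2$ exists and is
unique except at five resonant values of $\delta$, and they found the weights for which
it survives at these values. They also extended it to a natural quantization, but
obtained no general uniqueness theorem in the curved case.

The flat problem has since been solved in all orders, for generic weights in \cite{DLO}
and for all weights by Michel \cite{Mic}, following \v{S}ilhan \cite{Sil}. Taking all
orders together, the resonant values are
\begin{equation}\label{Sigma}
\Sigma=\Big\{\frac2n,\frac3n,\frac4n,\dots\Big\}\cup
\Big\{\frac12+\frac1n,\ \frac12+\frac2n,\ \frac12+\frac3n,\dots\Big\}.
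\end{equation}
Natural quantizations of every order were constructed for generic weights in
\cite{MR,CS}, and for all non-resonant weights in \cite{Sil}. These are existence
theorems. Curvature terms are known to destroy uniqueness, and Mathonet and Radoux
\cite{MR} asked for a natural condition that restores it.

Our first result gives such a condition. We say that $Q$ is \emph{normal} if, at the
centre of conformal normal coordinates, it takes a symbol $P(\xi)$ with constant
coefficients to $P(\partial)$; see Definition~\ref{defNormal}.

\begin{thm}\label{thmNormal}
Let $n\geq3$. There is exactly one normal natural quantization
$\cS_\delta\to\cD_{\lambda,\mu}$ if and only if $\delta\notin\Sigma$.
\end{thm}

Thus existence and uniqueness hold on curved manifolds for the same weights as in flat
space. For these weights Theorem~\ref{thmData} below describes all the other natural
quantizations.

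The second result has no hypothesis on the weights. It involves integers $N_k$ which
depend only on $n$ and $k$; they are defined in (\ref{nu}) and computed by
(\ref{Molien}).

\begin{thm}\label{thmCount}
Let $n\geq3$, and let $k,\lambda,\mu$ be arbitrary. The natural quantizations (\ref{Q})
which induce a given flat quantization form a non-empty affine space of dimension~$N_k$.
\end{thm}

\begin{cor}\label{corLow}
A flat quantization of order $k$ has a unique natural extension if and only if $k\leq3$.
In order four, the number of free parameters is
\[
\begin{array}{|c||c|c|c|}
\hline
n&3&4&\geq5\\ \hline
N_4&2&5&6\\ \hline
\end{array}
\]
\end{cor}

In particular, the non-resonant second-order formula of \cite{DO} is the only natural
one.

In odd dimensions more is true. The homogeneous symbols of degree $k$ split into
irreducible components $\cS_{k,s}$, each with its own resonances, and $N_k$ splits
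accordingly into integers $\nu_{j,s}$ with $j\leq k$.

\begin{thm}\label{thmOdd}
Let $n\geq3$ be odd, and let $k,s,\lambda,\mu$ be arbitrary. The natural quantizations of
$\cS_{k,s}$ which induce a given flat one form a non-empty affine space of
dimension~$\nu_{k,s}$.
\end{thm}

This last statement is false in even dimensions; see Section~\ref{secEven}.

\begin{rmk}
In projective geometry, non-uniqueness was proved by Radoux \cite{Rad}. Some natural
conformally invariant operators between symbols are classified in \cite{MRS}. Partial
results on curved existence at resonant weights are in \cite[Section~4]{Sil}. To our
knowledge, the dimension of the space of natural quantizations has not been determined
before.
\end{rmk}

\begin{rmk}
We linearize at the flat structure, as is done in the theory of conformal invariants
\cite{BEG,Gra}. The jet modules of densities that we use were studied by Eastwood and
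Graham \cite{EG}. The idea that a bilinear operator behaves exceptionally only when its
arguments admit invariant linear operators comes from Kroeske \cite{Kro} and Michel
\cite{Mic}. Normality is modelled on the normal-order quantization of a connection; see,
e.g., \cite{Pfl}.
\end{rmk}

Section~\ref{secDef} contains the definitions. In Section~\ref{secDescr} we describe the
natural quantizations and give the formula for $N_k$, and Section~\ref{secAppl} works out
examples. The algebraic tools are set up in Sections~\ref{secMod} and~\ref{secCond}.
The theorems are proved in Section~\ref{secProofs}.

\section{Natural operators and symbols}\label{secDef}

\subsection{Natural and flat operators}

Fix a flat metric $\eta$ on $\bbR^n$; all metrics have the signature of $\eta$. We allow
complex weights and complex-valued densities. For real weights the equations below are
real, so the results also hold over $\bbR$. We write $\bbN=\{0,1,\dots\}$,
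$\bbN^*=\bbN\setminus\{0\}$, $V=\bbC^n$ and $\Or=\Or(n,\bbC)$, and we let $V_\ell$ be the
$\Or$-module of trace-free symmetric $\ell$-tensors. The complexified conformal algebra is
$\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1\cong\so(n+2,\bbC)$. Here $\fg_{-1}$ consists of the
translations and $\fg_1$ of the inversions
\[
K_y=|x|^2\,y\cdot\partial-2(y\cdot x)\,x\cdot\partial,\qquad y\in V.
\]

\begin{defi}
A bilinear differential operator between bundles of weighted tensors is \emph{natural} if
it is given in every chart by the same formula, whose coefficients are smooth functions of
a finite jet of $g$, and if it does not change when $g$ is multiplied by a positive
function. A \emph{flat} operator is a bilinear differential operator on $(\bbR^n,\eta)$
which is invariant under $\fg$.
\end{defi}

Every natural operator induces a flat one. We regard a quantization as a bilinear operator
$(P,f)\mapsto Q(P)f$. In the flat case an equivariant quantization is automatically
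differential \cite{LO,DO}.

The space $\cS_{k,\delta}$ of homogeneous symbols of degree $k$ is the direct sum of the
spaces $\cS_{k,s}$, $0\leq2s\leq k$, of symbols $|\xi|^{2s}P_0$ with $P_0$ trace-free.
Throughout, $\ell=k-2s$ denotes the degree of $P_0$. A quantization (\ref{Q}) is the same
as a quantization of each $\cS_{j,s}$ with $j\leq k$.

\subsection{Homogeneity}\label{secHom}

Near a given point choose coordinates and a metric in the class with $g(0)=\eta$ and
$|\det g|=1$. Then $g=\eta\,e^\gamma$, where $\gamma$ is symmetric, trace-free, and zero at
the origin. Give degree $j$ to the Taylor coefficients of order $j$ of $\gamma$, $P$
and~$f$.

Let $Q:\cS_{k,\delta}\times\cF_\lambda\to\cF_\mu$ be natural. By invariance under
dilations, $Q(P)f(0)$ is homogeneous of degree $k$. Being smooth, it is a polynomial in the
$k$-jets of $\gamma$, $P$ and $f$. The term with $k$ derivatives of $f$ has constant
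$\Or$-invariant coefficients. Hence on $\cS_{k,s}$ the principal symbol of $Q(P)$ is a
constant multiple of $P$, and the constant can be read off the induced flat operator. So
the natural quantizations inducing a given flat one, if there are any, form an affine space
over the natural operators that vanish for the flat metric.

Flat operators are $\Or$-invariant as well. Indeed, their symbols depend on three vectors,
so a determinant could occur only for $n=3$, where it is excluded by parity.

\subsection{Two presentations}

The identity $\int Q(P)f_1\cdot f_2=\int\langle P,B(f_1,f_2)\rangle$ gives a bijection
between natural (or flat) operators of the two forms
\begin{align}
Q&:\cS_{k,s}\times\cF_\lambda\longrightarrow\cF_\mu,\label{presI}\\
B&:\cF_\lambda\times\cF_{1-\mu}\longrightarrow\cS'_{k,s}.\label{presII}
\end{align}
Here $\cS'_{k,s}$ consists of the sections of the dual bundle twisted by $1$-densities. The
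value $B(f_1,f_2)(0)$ is also homogeneous of degree $k$. We put
\begin{equation}\label{weights}
\begin{gathered}
w_1=-n\lambda,\qquad w_2=-n(1-\mu),\qquad a=w_1+\tfrac n2,\qquad b=w_2+\tfrac n2,\\
\tau=a+w_2=b+w_1=n\delta-\tfrac n2 .
\end{gathered}
\end{equation}
The form (\ref{presII}) is symmetric under the exchange of $w_1$ and $w_2$.

\subsection{Linearized conformal structures}

Let $\cK$ be the conformal Killing operator. The $\fg$-module $\cC$ is defined by the exact
sequence
\begin{equation}\label{defC}
0\to\fg\to\bbC[x]\otimes V\stackrel{\cK}{\longrightarrow}\bbC[x]\otimes V_2\to\cC\to0 .
\end{equation}
It is graded by the polynomial degree of $\gamma\in\bbC[x]\otimes V_2$, which is the
eigenvalue of the dilation. By exactness of the deformation complex \cite{GG,Gra}, the
linear forms on $\cC$ are spanned by the derivatives at $0$ of the linearized Weyl tensor
$\sW$ if $n\geq4$, and of the linearized Cotton tensor $\sA$ if $n=3$. In particular
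$\cC_j=0$ for $j<2$.

Set $\cM=\{\gamma\in\bbC[x]\otimes V_2:\gamma(x)x=0\}$. In Euclidean signature, use the
inner product on polynomials for which $x^i$ is adjoint to $\partial_i$. Then
$\gamma\mapsto\gamma(x)x$ is, up to a factor, the adjoint of $\cK$, and $\cM$ is the
orthogonal complement of the image of $\cK$. After complexification we get, in any
signature,
\begin{equation}\label{MC}
\cM\stackrel{\cong}{\longrightarrow}\cC .
\end{equation}

\section{Description of the natural quantization maps}\label{secDescr}

\subsection{Conformal normal coordinates}

Coordinates centred at a point are \emph{conformal normal coordinates} \cite{LP} if some
metric in the class satisfies $g_{ij}x^j=\eta_{ij}x^j$ and $|\det g|=1$ to infinite order
at the origin. They are geodesic coordinates in which the volume element is Euclidean. For
$g=\eta\,e^\gamma$, the condition says that all Taylor polynomials of $\gamma$ lie in
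$\cM$.

\begin{defi}\label{defNormal}
A natural quantization $Q$ is \emph{normal} if
\[
Q(P)f(0)=P^{i_1\dots i_k}\,\partial_{i_1}\cdots\partial_{i_k}f(0)
\]
whenever $P=P^{i_1\dots i_k}\xi_{i_1}\cdots\xi_{i_k}$ has constant coefficients in conformal
normal coordinates.
\end{defi}

\subsection{The non-resonant case}

Let $\cT_k$ be the space of $\Or$-invariant polynomials $T(\gamma,P,f)$ of degree $k$, where
$\gamma\in\cM$, $P\in S^kV$, $f\in\bbC[x]$, which are linear in $P$ and in $f$. A natural
operator $Q$ defines an element of $\cT_k$ by
\begin{equation}\label{rho}
\rho(Q)(\gamma,P,f)=Q(P)f(0)\qquad\text{for $g=\eta\,e^\gamma$ and constant $P$.}
\end{equation}

\begin{thm}\label{thmData}
If $\delta\notin\Sigma$, then $\rho$ is a bijection from the space of natural operators
$\cS_{k,\delta}\times\cF_\lambda\to\cF_\mu$ onto $\cT_k$. The natural quantizations
correspond to the polynomials $P(\partial)f(0)+T$, where $T\in\cT_k$ is an arbitrary element
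vanishing at $\gamma=0$.
\end{thm}

The proof is in Section~\ref{proofData}.

\subsection{The number of parameters}

Let $S^+\cC=\bigoplus_{d\geq1}S^d\cC$, with the grading induced from $\cC$, and give
$SV=\bbC[x]$ its usual grading. Define
\begin{equation}\label{nu}
\nu_{k,s}=\dim\Hom_\Or\big((S^+\cC\otimes SV)_k,V_{k-2s}\big),\qquad
\nu_k=\sum_s\nu_{k,s},\qquad N_k=\sum_{j\leq k}\nu_j .
\end{equation}
By (\ref{MC}), the elements of $\cT_k$ that vanish at $\gamma=0$ form a space of dimension
$\nu_k$. By (\ref{defC}), the graded character of $\cC$ is
\[
\chi(t,u)=\frac{\chi_{V_2}(u)-t^{-1}\tr u}{\det(1-tu)}+(t+t^{-1})\tr u+1+\chi_{\Lambda^2V}(u).
\]
Therefore $\nu_k$ is the coefficient of $t^k$ in
\begin{equation}\label{Molien}
\int_{\Or(n,\bbR)}\frac{\chi_{S^kV}(u)}{\det(1-tu)}
\Big(\exp\sum_{r\geq1}\frac{\chi(t^r,u^r)}{r}-1\Big)\,du ,
\end{equation}
where $du$ is the normalized Haar measure. Replacing $S^kV$ by $V_{k-2s}$ gives $\nu_{k,s}$.

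\section{Applications}\label{secAppl}

\subsection{Low orders}

Represent $V_\ell$ by polynomials in a null vector $z$. By Weyl's theorem \cite{Wey},
$\nu_{k,s}$ is the number of independent complete contractions of degree $k$ formed from
$\ell$ copies of $z$, some copies of a covector $\xi$, and at least one factor
$\partial^i\sW$ (or $\partial^i\sA$ if $n=3$). Here $z$, $\xi$, $\partial$, $\sW$, $\sA$ have
degrees $0,1,1,2,3$. We call these contractions \emph{covariants}.

\begin{pro}\label{proLow}
One has $\nu_k=0$ for $k\leq3$ and $\nu_k>0$ for $k\geq4$. Moreover $\nu_4=2,5,6$ for $n=3$,
$n=4$, $n\geq5$ respectively.
\end{pro}

\begin{proof}
Both tensors are trace-free, and a skew pair of indices absorbs at most one $z$. So a
covariant linear in $\sW$ needs two vectors taken among $\xi$ and $\partial$, and one linear
in $\sA$ needs one. This rules out the degrees $k\leq3$.

In degree $4$ and for $n\geq4$, the first Bianchi identity leaves
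\[
\begin{gathered}
\sW(z,\xi,z,\xi),\qquad \sW(z,\partial,z,\xi),\qquad \sB(z,z)=\sW(z,\partial,z,\partial),\\
\sW_{zabc}\sW_z{}^{abc},\qquad \sW_{zazb}\sW_z{}^a{}_z{}^b,\qquad \sW_{abcd}\sW^{abcd}.
\end{gathered}
\]
They have distinct multidegrees. All are non-zero, except that the fourth vanishes when
$n=4$. For $n=3$ there remain $\sA(z,z,\xi)$ and $\sB(z,z)=\sA(z,z,\partial)$. In both cases
$\sB$ is proportional to the linearized Bach tensor. Multiplication by powers of $z\cdot\xi$
gives covariants of every higher degree.
\end{proof}

Corollary~\ref{corLow} follows from this proposition and Theorem~\ref{thmCount}.

\subsection{Higher orders}

The covariants $(z\cdot\partial)^i\sB(z,z)$, $i\geq0$, and the contraction $z\cdot\xi$ are
algebraically independent, since for fixed $z$ they are non-zero linear forms in different
variables. Hence $\nu_k+1$ is at least the number of partitions of $k$ with no part equal to
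$2$ or $3$. In particular $N_k$ grows faster than any power of~$k$.

\subsection{Half-densities}

Since $0\notin\Sigma$, Theorem~\ref{thmNormal} applies whenever $\lambda=\mu$. For
$\lambda=\mu=\frac12$ it singles out a conformally invariant quantization of all polynomial
Hamiltonians on $T^*M$. By Corollary~\ref{corLow}, this map agrees in order two with that of
\cite{DO}. In order at most three, normality is automatic.

\subsection{A single component in even dimension}\label{secEven}

Both assertions of Theorem~\ref{thmOdd} fail for even $n$.

(a) Take $a=b=s>n/2$. Then $\sigma|\xi|^{2s}\mapsto\sigma\Delta^s$ is a flat quantization of
$\cS_{2s,s}$. A natural extension, evaluated at $\sigma=1$, would contradict the theorem of
Gover and Hirachi \cite{GoH}.

(b) Take $n=4$, $\lambda=0$, $\mu=1$. The component $\cS_{4,1}$ has a natural quantization
\cite{Sil}, and $\nu_{4,1}=3$ by the list above. Let $W$ and $B$ be the Weyl and Bach tensors
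of $g$. The operator
\[
L_{ab}f=W_{acbd}\nabla^c\nabla^df+2\,\nabla^cW_{(a|c|b)d}\,\nabla^df
\]
is conformally invariant on functions, because under $g\mapsto e^{2\Upsilon}g$ its two terms
change by $\mp2\,W_{(a|c|b)d}\nabla^c\Upsilon\,\nabla^df$. This gives four independent natural
operators (\ref{presII}) which vanish for the flat metric:
\[
f_1f_2B_{ab},\qquad f_1L_{ab}f_2,\qquad f_2L_{ab}f_1,\qquad
W_{(a|c|b)d}\nabla^cf_1\nabla^df_2 .
\]

Theorem~\ref{thmCount} is not affected. In both examples some component of lower degree has
no flat quantization, as the proof in Section~\ref{proofCount} shows.

\section{Modules over the algebra of inversions}\label{secMod}

\subsection{Homology}

Let $R=\bbC[K_1,\dots,K_n]$ be the enveloping algebra of $\fg_1$, and put
$\kappa=\eta^{ij}K_iK_j$. Our $R$-modules are graded, bounded below, and carry a compatible
action of $\Or$. Tensor products are taken over $\bbC$, and $K_i$ acts on them by the Leibniz
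rule. We write $H_i(Y)$ for the homology $H_i(\fg_1,Y)$ of the complex
$\Lambda^\bullet V\otimes Y$, in which $V$ has degree $1$.

The module $R\otimes Y$ is always free, so $H_0(R\otimes Y)=Y$ and its higher homology
vanishes. Consequently a free resolution $R\otimes A_\bullet$ of $Y'$ yields a complex
$A_\bullet\otimes Y$ that computes $H_\bullet(Y'\otimes Y)$. Its differential is obtained by
letting $K_i$ act on $Y$, up to sign.

We call $Y$ \emph{socle-free} if no non-zero vector is killed by all the $K_i$.

\begin{lem}\label{lemTor}
(i) If $Y$ is socle-free, so is $Y\otimes Y'$. If $\kappa$ is injective on $Y$, it is
injective on $Y\otimes Y'$.

(ii) If $Y$ and $Y'$ are both socle-free, then $\kappa$ is injective on $Y\otimes Y'$.
\end{lem}

\begin{proof}
For (i), look at the component of lowest degree in $Y'$.

For (ii), we may assume that both modules are finitely generated. Their associated primes are
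homogeneous, $\mathrm{SO}(n)$-invariant and not maximal, hence equal to $0$ or $(\kappa)$. So
each module has a finite filtration whose quotients embed in direct sums of copies of $R$ or
of $R/(\kappa)$. The tensor product of two of these rings is a domain. The element
$|K+K'|^2$ is non-zero in it, because the sum of two null vectors need not be null.
\end{proof}

\subsection{Densities}

Let $J_w=\bbC[x]$ be the module of polynomial densities of degree $-w/n$, graded by polynomial
degree. The inversions act by $|x|^2y\cdot\partial-2(y\cdot x)(x\cdot\partial-w)$.

\begin{lem}\label{lemDens}
Put $c=w+n/2$. As an $R$-module, $J_w$ has the following structure.

(i) If $w\notin\bbN$ and $c\notin\bbN^*$, then $J_w\cong R$.

(ii) If $w\notin\bbN$ and $c\in\bbN^*$, then $J_w\cong R/(\kappa^c)\oplus(\kappa^c)$, which is
socle-free.

(iii) If $w\in\bbN$, then $J_w\cong F_w\oplus J_w^+$. Here $F_w\cong R/\fa_w$, for an ideal
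$\fa_w$, is the $\fg$-module of trace-free symmetric $w$-tensors on $\bbC^{n+2}$, and $J_w^+$
is socle-free. If $n$ is odd, then $J_w^+\cong\fa_w$.
\end{lem}

\begin{proof}
Let $A_{t,r}$ be the space of polynomials $|x|^{2t}H$ with $H$ harmonic of degree $r$.
Multiplication by $y\cdot x$ is the sum of two maps $\pi^+:A_{t,r}\to A_{t,r+1}$ and
$\pi^-:A_{t,r}\to A_{t+1,r-1}$, where
$\pi^-(|x|^{2t}H)=|x|^{2t+2}\,y\cdot\partial H/(n+2r-2)$. On $A_{t,r}$ one computes
\[
K_y=-2(t+r-w)\,\pi^+-2(t+1-c)\,\pi^- .
\]
The map $\pi^+$ raises $t+r$ and fixes $t$, while $\pi^-$ raises $t$ and fixes $t+r$. Rescale
$A_{t,r}$ by the product of the non-zero numbers among $-2(i-w)$, $0\leq i<t+r$, and
$-2(i+1-c)$, $0\leq i<t$. Then $K_y$ becomes multiplication by $y\cdot x$, except that the
transitions from $t+r=w$ to $t+r=w+1$ and from $t=c-1$ to $t=c$ are suppressed.

Hence $J_w$ is the direct sum of the regions separated by these two walls, and each region is
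the corresponding subquotient of $R\cong\bbC[x]$. The region $t\geq c$ is the ideal
$(\kappa^c)$. The region $t+r>w$ defines the ideal $\fa_w$, and its complement is $F_w$. For
even $n$ and $w\in\bbN$ we get $J_w^+\cong\fa_w/(\kappa^c)\oplus(\kappa^c)$. Finally,
$R/(\kappa^c)$ is socle-free, since its only associated prime is $(\kappa)$.
\end{proof}

\subsection{Conformal structures}

For a graded $\fg$-module $Y$, let $Y^\vee$ be its contragredient: the graded dual, twisted by
the involution that exchanges $\fg_{-1}$ and $\fg_1$. It has the same character as $Y$.
Irreducible lowest weight modules are self-contragredient. The polynomial sections of an
irreducible bundle with fibre $E_0$ form the contragredient of the generalized Verma module
$R\otimes E_0$. We refer to \cite{Hum} for these facts.

We also use the following case of the classification of Boe and Collingwood \cite{BC}, as
stated in \cite[Section~4]{GH}. The invariant differential operators of positive order on the
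tensors $\gamma$ are the linearized Weyl tensor (the Cotton tensor if $n=3$) and, for even $n$,
the linearized obstruction tensor. The latter has order $n$ and equals $\sB$ when $n=4$.

\begin{lem}\label{lemC}
(i) The module $\cC$ is socle-free.

(ii) If $n$ is odd, there is an exact sequence
$0\to\cC\to R\otimes V_2\to R\otimes V\to\fg\to0$, where $\fg$ is graded by the dilation. In
particular $\kappa$ is injective on $\cC$.

(iii) If $n$ is even, $\kappa$ is injective on $\cC_j$ for $j<n-2$.

(iv) If $n=4$, the kernel of $\kappa$ on $\cC$ contains no $V_\ell$.
\end{lem}

\begin{proof}
A vector killed by $\fg_1$ generates a finite-dimensional $\fg$-submodule. The dilation has
trace zero on this submodule, but all its eigenvalues on $\cC$ are positive. This proves (i).

Let $\cW=\cC^\vee$. Dualizing (\ref{defC}) gives
\[
0\to\cW\to R\otimes V_2\to R\otimes V\to\fg\to0,
\]
so $\kappa$ is injective on $\cW$. The module $\cW$ is generated by its lowest component, the
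Weyl or Cotton tensor. The lowest component of any submodule is an invariant operator. By the
classification, the maximal $\Or$-stable submodule of $\cW$ is therefore zero for odd $n$, and
starts in degree $n$ for even $n$. If $L$ is the irreducible quotient, the morphism
$\cW\to L\cong L^\vee\to\cC$ is thus bijective for odd $n$, and bijective in degrees less than
$n$ for even $n$. This gives (ii) and (iii).

Let $n=4$, and let $\cB\subset\cW$ be the submodule generated by $\sB$. It is irreducible by
the classification. So the quotient $\cB^\vee$ of $\cC$ is isomorphic to $\cB$, and $\kappa$ is
injective on it. Hence the kernel of $\kappa$ on $\cC$ lies in $(\cW/\cB)^\vee$. A copy of
$V_\ell$ in $\cW$ is given by a contraction of $\sW$ with vectors $z$ and $\partial$. Such a
contraction is a multiple of $\sW(z,\partial,z,\partial)$, so the copy lies in $\cB$. This
proves (iv).
\end{proof}

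\subsection{Symbols}

Let $J_\cS$ be the module of polynomial sections of $\cS_{k,s}$ on flat space, graded by
polynomial degree. Applying $R$ to the constant symbols defines a $\fg$-morphism
\[
\phi:R\otimes V_\ell\longrightarrow J_\cS
\]
from a generalized Verma module to its contragredient. Its kernel $Z$ is the maximal submodule,
and its cokernel is $Z^\vee$.

The \emph{spin} of an irreducible $\so(n)$-module is the first entry of its highest weight.
Tensoring with $V$ changes the spin by at most one.

\begin{lem}\label{lemSymb}
(i) If $\tau$ is real and $\tau\geq k$, then either $Z=0$, or $Z\cong R\otimes V_{\ell-e}$ is
irreducible and is embedded by multiplication by $(z\cdot K)^e$, for some $e\geq1$.

(ii) If $\delta\notin\Sigma$, then for every $e$ all components of $Z_e$ have spin greater than
$k-e$.
\end{lem}

\begin{proof}
The dilation acts on constant symbols by $n\delta-k$. Put $\alpha=\tau-k$ and
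$\beta=\ell+n/2-1$. Consider a composition factor of $Z$ whose lowest component has degree
$e\geq1$ and highest weight $\omega$. Put $\alpha'=\alpha+e$ and
$\varrho=(n/2-1,n/2-2,\dots)$, with $\lfloor n/2\rfloor$ entries. By Harish-Chandra's theorem,
$(\alpha';\omega+\varrho)$ is obtained from
\begin{equation}\label{HC}
(\alpha;\ \beta,\ n/2-2,\ n/2-3,\ \dots)
\end{equation}
by permutations and sign changes. The entries of $\omega+\varrho$ lie in $n/2+\bbZ$ and have
strictly decreasing absolute values.

(i) Here $\alpha'>\alpha\geq0$, so $\alpha'$ is one of $\beta,n/2-2,\dots$. If
$\alpha'\neq\beta$, then $\alpha$ is also one of $n/2-2,n/2-3,\dots$, and $\omega+\varrho$ has
two entries of absolute value $\alpha$. This is impossible. Hence $\alpha'=\beta$ and
$\omega=(\ell-e,0,\dots)$, with $e=\beta-\alpha$. The corresponding module
$R\otimes V_{\ell-e}$ is irreducible, because no entry of (\ref{HC}) exceeds $\beta$. Finally,
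$V_{\ell-e}$ occurs exactly once in $R_e\otimes V_\ell$, through multiplication by
$(z\cdot K)^e$.

(ii) It suffices to show that $e+\omega_1>k$ for every composition factor, since each further
degree lowers the spin by at most one. Suppose that $e+\omega_1\leq k$. With
$\beta'=\omega_1+n/2-1$, this reads
\[
\alpha'+\beta'\leq n\delta-1 .
\]
As $\alpha'\neq\alpha$, either $\alpha'=-\alpha$ or $\alpha'\in n/2+\bbZ$. In both cases
$2\alpha\in\bbZ$.

Assume first that $n\delta\in\bbZ$. If $\alpha'\leq-\beta'$, then $\alpha'$ would be the least
of the entries of (\ref{HC}) and their negatives, contrary to $\alpha'>\alpha$. So $n\delta>1$,
and $\delta\in\Sigma$.

Assume now that $n\delta\notin\bbZ$. Then $\alpha\notin n/2+\bbZ$, so $\alpha'=-\alpha$,
$\omega=(\ell,0,\dots)$ and $e=-2\alpha$. If $n$ were even, $e$ would be odd, and $V_\ell$ could
not occur in $R_e\otimes V_\ell$, because $-1\in\mathrm{SO}(n)$. So $n$ is odd and $\alpha$ is a
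negative integer with $-2\alpha\leq k$. Then $\tau=k+\alpha\in\bbN^*$, and again
$\delta\in\Sigma$.
\end{proof}

\section{Conditions for conformal invariance}\label{secCond}

\subsection{From flat to curved}

Consider operators $E\times E'\to E''$ of one of the forms (\ref{presI}), (\ref{presII}). Let
$J$ and $J'$ be the modules of polynomial sections of $E$ and $E'$ on flat space, and let
$E_0''$ be the fibre of $E''$ at the origin. Put
\[
\mathbf H^{i,d}=\Hom_\Or\big(H_i(S^d\cC\otimes J\otimes J')_k,\,E_0''\big).
\]
Then $\mathbf H^{0,0}$ is the space of flat operators. Let $\cN^d$ be the space of natural
operators that vanish to order $d$ along the jets of conformally flat metrics.

\begin{pro}\label{proCrit}
Assume that $\mathbf H^{i,d}=0$ for all $i,d\geq1$. Then taking the leading term at $\gamma=0$
gives isomorphisms $\cN^d/\cN^{d+1}\cong\mathbf H^{0,d}$ for all $d\geq0$. In particular every
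flat operator has a natural extension, and the extensions form an affine space of dimension
$\nu_{k,s}$.
\end{pro}

\begin{proof}
The case $k=0$ is trivial, so let $k\geq1$. Let $\cJ$ be the complex affine space of $k$-jets of
tensors $\gamma$ with $\gamma(0)=0$. Let $U$ be the unipotent group of $(k+1)$-jets of changes
of coordinates tangent to the identity. It acts on $\cJ$, viewed as a space of jets of conformal
structures.

Let $\cE$ be the space of polynomial maps that assign to each $\gamma\in\cJ$ a bilinear map from
$k$-jets of sections of $E$ and $E'$ to $E_0''$. It is a graded projective $\bbC[\cJ]$-module on
which $U$ and $\Or$ act. By Section~\ref{secHom}, the natural operators are the elements of
$\cE$ of degree $k$ that are invariant under $U$ and $\Or$. Write $h^i(\,\cdot\,)$ for the
$\Or$-invariant part of degree $k$ of the rational cohomology $H^i(U,\,\cdot\,)$. Taking this
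part is an exact operation, so the $h^i$ have long exact sequences.

By (\ref{defC}), the stabilizer of $0\in\cJ$ is $U_1=\exp\fg_1$. The normal space at $0$ to the
orbit $U\cdot0$ is $\cC$, truncated at order $k$, with its natural action of $U_1$. Since $U$ is
unipotent, the orbit is a closed smooth subvariety, isomorphic to $U/U_1$. Let $I$ be its ideal,
so that $\cN^d=h^0(I^d\cE)$.

The quotient $I^d\cE/I^{d+1}\cE$ is the space of sections of a homogeneous vector bundle on
$U/U_1$. Its fibre at $0$ is $\Hom(S^d\cC\otimes J\otimes J',E_0'')$, with all factors truncated
at order $k$; the truncation is invisible in degree $k$. As $U/U_1$ is affine, Shapiro's lemma
\cite[I.4--I.5]{Jan} identifies the $U$-cohomology of this quotient with the $\fg_1$-cohomology
of the fibre. Hence
\[
h^i(I^d\cE/I^{d+1}\cE)=\mathbf H^{i,d}.
\]
For $d>k$, the module $I^d\cE$ has no cochains of degree $k$. Descending induction on $d$ now
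gives $h^1(I^d\cE)=0$ for all $d\geq1$. Therefore $\cN^d\to\mathbf H^{0,d}$ is onto for all
$d\geq0$, with kernel $\cN^{d+1}$.

For $d\geq1$, the dimension of $\mathbf H^{0,d}$ equals the Euler characteristic
\[
\sum_i(-1)^i\dim\Hom_\Or\big((\Lambda^iV\otimes S^d\cC\otimes J\otimes J')_k,E''_0\big).
\]
Each of $J$ and $J'$ is $SV$ tensored with a fibre, and the graded character of
$\sum_i(-1)^i\Lambda^iV$ is the inverse of that of $SV$. Among the three fibres one is $V_\ell$
and two are trivial. So the sum equals $\dim\Hom_\Or((S^d\cC\otimes SV)_k,V_\ell)$. Summing over
$d\geq1$ gives $\dim\cN^1=\nu_{k,s}$.
\end{proof}

\subsection{The flat equivariance equation}

We need two necessary conditions for flat existence. They are a small part of the classification
in \cite{Mic}, and we include a direct proof. For $\ell=0$, a recursion of this kind appears in
\cite{OR}.

\begin{lem}\label{lemFlat}
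Suppose that $\cS_{k,s}$, with $s\geq1$, has a flat quantization.

(i) If $a+b\in\{s+1,\dots,2s\}$, then $a,b\in\{1,\dots,s\}$.

(ii) If $\tau=k-1$, then $a=s$ or $b=s$.
\end{lem}

\begin{proof}
The symbol $B(\xi_1,\xi_2,z)$ of (\ref{presII}) is a polynomial in the independent quantities
\[
X_1=|\xi_1|^2,\quad X_2=|\xi_2|^2,\quad X_0=\xi_1\cdot\xi_2,\quad u=z\cdot\xi_1,\quad
v=z\cdot\xi_2 .
\]
It has degree $s$ in the first three and degree $\ell$ in the last two. Invariance under $K_y$
reads
\[
\sum_{i=1,2}\Big(2(\xi_i\cdot\partial_{\xi_i}-w_i)\,y\cdot\partial_{\xi_i}
-(y\cdot\xi_i)\,\Delta_{\xi_i}\Big)B=0 .
\]
With $\partial_i=\partial/\partial X_i$, the coefficient of $y\cdot\xi_1$ gives
\[
\Big(4X_1\partial_1^2+4(1-a)\partial_1+(2X_0-X_2)\partial_0^2+4X_2\partial_2\partial_0
+2(v\partial_v-v\partial_u-w_2)\partial_0\Big)B=0 .
\]
Set $u=1$ and $v=-1$. There $v\partial_v-v\partial_u$ is the Euler operator in $(u,v)$, and acts
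by $\ell$. Replace the variable $X_0$ by $X_3=X_1+X_2+2X_0$, and put $j=k-\tau$. Using the
homogeneity of $B$, and treating $y\cdot\xi_2$ in the same way, we obtain
\[
\big(X_1\partial_1^2+(1-a)\partial_1\big)B=\big(X_2\partial_2^2+(1-b)\partial_2\big)B
=\big(X_3\partial_3^2+(1-j)\partial_3\big)B .
\]
Write $B=\sum c_{p,r,t}X_1^pX_2^rX_3^t$. For $p+r+t=s-1$ these equations say that
\begin{equation}\label{rec}
\begin{aligned}
(p+1)(p+1-a)\,c_{p+1,r,t}&=(r+1)(r+1-b)\,c_{p,r+1,t}\\
&=(t+1)(t+1-j)\,c_{p,r,t+1}.
\end{aligned}
\end{equation}
The principal symbol of $Q(P)$ is found by setting $\xi_2=-\xi_1$. Hence
$\sum_pc_{p,s-p,0}\neq0$.

If $a\notin\{1,\dots,s\}$, then (\ref{rec}) and the Chu--Vandermonde identity give
\[
\sum_pc_{p,s-p,0}=c_{0,s,0}\sum_p\frac{(-s)_p(b-s)_p}{p!\,(1-a)_p}
=c_{0,s,0}\,\frac{(1+s-a-b)_s}{(1-a)_s},
\]
where $(x)_p=x(x+1)\cdots(x+p-1)$. This vanishes when $a+b\in\{s+1,\dots,2s\}$. By symmetry,
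(i) follows.

If $j=1$, then (\ref{rec}) with $t=0$ shows that $c_{p,r,0}\neq0$ only if $p\in\{0,a\}$ and
$r\in\{0,b\}$. Since $p+r=s$ and $a+b=k-1+n/2>s$, we get (ii).
\end{proof}

\section{Proofs of the theorems}\label{secProofs}

\subsection{The vanishing of the obstructions}

\begin{pro}\label{proVan}
In each of the following cases, the hypothesis of Proposition~\ref{proCrit} holds for one of the
two presentations:
\begin{itemize}
\item[(a)] $J_{w_1}$ or $J_{w_2}$ is free, or neither $w_1$ nor $w_2$ lies in $\bbN$;
\item[(b)] $n$ is odd and $\cS_{k,s}$ has a flat quantization;
\item[(c)] $\tau$ is real and $\tau\geq k$;
\item[(d)] $n$ is even, $a=1$ and $w_2\in\bbN$, and either $k<n$ or $(n,w_2)=(4,0)$.
\end{itemize}
\end{pro}

\begin{proof}
As $S^d\cC$ is a direct summand of $\cC^{\otimes d}$, we may work with the latter. We use
(\ref{presII}) in cases (a), (b), (d), and (\ref{presI}) in case (c). If one of the modules
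$J_{w_i}$ is free, there is no higher homology, and nothing remains to be proved.

\medskip
\emph{Step 1: $w_1\notin\bbN$ and $a\in\bbN^*$.} By Lemma~\ref{lemDens}(ii),
$H_i(\cC^{\otimes d}\otimes J_{w_1}\otimes J_{w_2})$ vanishes for $i\geq2$. For $i=1$, its part
of degree $k$ is the kernel of $\kappa^a$ on $\cC^{\otimes d}\otimes J_{w_2}$ in degree $k-2a$.

If $w_2\notin\bbN$, this kernel is zero by Lemmas~\ref{lemTor}(ii) and~\ref{lemC}(i). This
proves (a). If $n$ is odd, it is zero by Lemmas~\ref{lemTor}(i) and~\ref{lemC}(ii). This proves
(b), unless both weights lie in $\bbN$.

In case (d), Lemma~\ref{lemTor}(ii) disposes of $d\geq2$ and of the summand $J^+_{w_2}$. There
remains the kernel of $\kappa$ on $\cC\otimes F_{w_2}$ in degree $k-2$. If $k<n$, it is zero by
Lemma~\ref{lemC}(iii), applied to the component of lowest degree in $F_{w_2}$. If
$(n,w_2)=(4,0)$, it contains no $V_\ell$ by Lemma~\ref{lemC}(iv). This proves (d).

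\medskip
\emph{Step 2: $n=2r+1$ is odd and $w_1,w_2\in\bbN$.} Put $m=w_1+w_2$. For $i\geq1$ and any $Y$,
Lemmas~\ref{lemC}(ii) and~\ref{lemDens}(iii) give
\[
H_i(\cC\otimes Y)\cong H_{i+2}(\fg\otimes Y),\qquad
H_i(J_w\otimes Y)\cong H_i(F_w\otimes Y)\oplus H_{i+1}(F_w\otimes Y).
\]
So it suffices to prove the following claim. If $F$ is an irreducible $\fg$-submodule of
$\fg^{\otimes d}\otimes F_{w_1}\otimes F_{w_2}$ and $j\geq2d+1\geq3$, then $H_j(F)$ contains no
$V_\ell$ with dilation eigenvalue $k-m$.

Let $(\theta_0,\dots,\theta_r)$ be the highest weight of $F$. By Kostant's theorem \cite{Kos},
for $i\leq r$ the spaces $H_i(F)$ and $H_{n-i}(F)$ are irreducible under $\so(n)$, with highest
weight
\[
(\theta_0+1,\dots,\theta_{i-1}+1,\theta_{i+1},\dots,\theta_r).
\]
Their dilation eigenvalues are $i-\theta_i$ and $n-i+\theta_i$ respectively. Since $j\geq3$, a
copy of $V_\ell$ can occur only for $j=n$ or $j=n-1$.

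Suppose that $j=n$. Then $\theta_1=\ell$ and $\theta_0=k-m-n\geq\ell$, so $2s\geq m+n=a+b$. As
$a$ is not an integer, Lemma~\ref{lemFlat}(i) forces $s\geq m+n$. Hence $\theta_0\geq m+n$. But
$\theta_0\leq m+d$ and $d<n$, a contradiction.

Suppose that $j=n-1$. Then $\theta_0=\ell-1$, $\theta_1=k-m-n+1$, and the other $\theta_i$
vanish. In particular $\theta_0+\theta_1+m$ is odd. With $\widetilde V=\bbC^{n+2}$, the
occurrence of $F$ gives a non-zero $\mathrm{SO}(n+2)$-invariant in
\[
(\Lambda^2\widetilde V)^{\otimes d}\otimes S^{w_1}\widetilde V\otimes S^{w_2}\widetilde V
\otimes S^{\theta_0}\widetilde V\otimes S^{\theta_1}\widetilde V .
\]
This tensor has odd rank. By Weyl's theorem it is a sum of terms that contain a determinant, and
a determinant can take at most one index from each symmetric factor. So $2d+4\geq n+2$, and
$2d\geq n-1$ because $n$ is odd. This contradicts $2d+1\leq j=n-1$. The claim follows, and with
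it (b).

\medskip
\emph{Step 3: case (c).} The module $Y=\cC^{\otimes d}\otimes J_{w_1}$ is socle-free. If $Z=0$,
then $J_\cS$ is free. Otherwise, by Lemma~\ref{lemSymb}(i), both $Z$ and $Z^\vee\cong Z$ are free,
and $J_\cS$ is an extension of $Z^\vee$ by $(R\otimes V_\ell)/Z$. Hence $H_i(J_\cS\otimes Y)=0$
for $i\geq2$, and $H_1(J_\cS\otimes Y)$ is the kernel of
\[
(z\cdot K)^e:V_{\ell-e}\otimes Y\longrightarrow V_\ell\otimes Y .
\]
The functions on the null cone form a domain, so the matrix $(z\cdot K)^e$ is injective at every
non-zero point $K\in V$. Its maximal minors therefore generate an ideal that contains a power of
$(K_1,\dots,K_n)$. These minors annihilate the kernel. As $Y$ is socle-free, the kernel is zero.
\end{proof}

\subsection{Proof of Theorems~\ref{thmCount} and~\ref{thmOdd}}\label{proofCount}

Theorem~\ref{thmOdd} follows from Propositions~\ref{proCrit} and~\ref{proVan}(b), together with
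Section~\ref{secHom}. Summing over the components gives Theorem~\ref{thmCount} for odd $n$.

Let $n$ be even, and suppose that a flat quantization of order $k$ exists. It suffices to show
that Proposition~\ref{proVan} covers every component $\cS_{k',s}$ with $k'\leq k$. Take a
component that is covered by neither (a) nor (c). By Lemma~\ref{lemDens} we have
$a,b\in\bbN^*$, and by symmetry we may assume $w_2\in\bbN$. Thus $b\geq2$, and $\tau=a+w_2$ is an
integer with $1\leq\tau<k'\leq k$.

Apply Lemma~\ref{lemFlat}(ii) to the components of degree $\tau+1$. It shows that every integer
between $1$ and $(\tau+1)/2$ equals $a$ or $b$. Hence $a=1$. If $\tau\geq3$, then also $b=2$,
which gives $w_2=0$ and $\tau=1$, a contradiction. So $w_2\leq1$, and
\[
b\leq n/2+1\leq n-1 .
\]

If $b=2$, then $(n,w_2)=(4,0)$ and (d) applies. If $b\geq3$, put $s_0=\lceil(b+1)/2\rceil$. Then
$s_0<b$ and $s_0<a+b\leq2s_0$. By Lemma~\ref{lemFlat}(i), the component $\cS_{2s_0,s_0}$ has no
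flat quantization, so $k\leq2s_0-1$. Now $2s_0-1$ is the least odd integer that is at least $b$,
and $n-1$ is odd. Hence $k\leq n-1$, and (d) applies again. \qed

\subsection{Proof of Theorem~\ref{thmData}}\label{proofData}

Let $\delta\notin\Sigma$, and use the presentation (\ref{presI}). By the description of the
linear forms on $\cC$, every component of $\cC_j$ has spin at most $j$. The same is then true in
degree $j$ of $\Lambda V\otimes S\cC\otimes J_{w_1}$. By Lemma~\ref{lemSymb}(ii), the tensor
product of this space with $Z$ or with $Z^\vee$ has no $\Or$-invariant of degree $k$.

Consequently $\phi$ induces an isomorphism between the $\Or$-invariant parts of degree $k$ of the
complexes that compute
\[
H_\bullet\big(S^d\cC\otimes(R\otimes V_\ell)\otimes J_{w_1}\big)\qquad\text{and}\qquad
H_\bullet\big(S^d\cC\otimes J_\cS\otimes J_{w_1}\big).
\]
The first module is free. Hence $\mathbf H^{i,d}=0$ for $i\geq1$, and restriction to constant
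symbols is an isomorphism
\begin{equation}\label{restr}
\mathbf H^{0,d}\stackrel{\cong}{\longrightarrow}
\Hom_\Or\big((S^d\cC\otimes V_\ell\otimes J_{w_1})_k,\bbC\big)\qquad(d\geq0).
\end{equation}

Now sum over $s$. The map $\rho$ sends $\cN^d$ to polynomials that vanish to order $d$ at
$\gamma=0$. By Proposition~\ref{proCrit} and (\ref{MC}), the map it induces on the successive
quotients is the sum of the isomorphisms (\ref{restr}). Both filtrations are finite, so $\rho$ is
bijective. The last assertion follows because the value of $\rho(Q)$ at $\gamma=0$ is the
principal symbol of $Q(P)$, applied to $f$. \qed

\subsection{Proof of Theorem~\ref{thmNormal}}

If $\delta\notin\Sigma$, take $T=0$ in Theorem~\ref{thmData} for every $k$.

Let $\delta\in\Sigma$, and suppose that a normal natural quantization exists. In the symbols
$\sigma|\xi|^{2s}\in\cS_{2s,s}$, the coefficient $\sigma$ is a density with $w=2s-n\delta$. For a
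suitable $s$, one of the following classical operators is $\fg$-equivariant:
\[
\sigma|\xi|^{2s}\longmapsto
\begin{cases}
(\xi\cdot\partial\sigma)\,|\xi|^{2s-2}&\text{if }n\delta=2s,\ s\geq1,\\[2pt]
\big((\xi\cdot\partial)^2\sigma-\frac1n|\xi|^2\Delta\sigma\big)|\xi|^{2s-4}
&\text{if }n\delta=2s-1,\ s\geq2,\\[2pt]
\Delta^s\sigma&\text{if }n\delta=s+n/2,\ s\geq1 .
\end{cases}
\]
It lowers the degree. Composing it with the induced flat quantization, we see that the flat
quantizations of order $k=2s$ form an affine space of positive dimension.

By Theorem~\ref{thmCount}, the natural quantizations of order $k$ then form an affine space of
dimension greater than $N_k$. By (\ref{rho}) and (\ref{nu}), normality amounts to $N_k$ affine
equations on this space. These have a solution, so they have infinitely many. Keeping the given
quantization in the degrees greater than $k$, we obtain infinitely many normal natural
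quantizations. \qed

\section{Conclusion and open questions}

The uniqueness part of the theorem of Duval and Ovsienko now has a curved counterpart in all
orders and all dimensions $n\geq3$. Away from the resonances, normality selects one natural
quantization. At every weight for which the flat isomorphism (\ref{Q}) exists, curvature
contributes exactly $N_k$ further parameters.

One finer question is not settled here. Let $n$ be even, and consider a single component
$\cS_{k,s}$ at weights for which no flat quantization of order $k$ exists. We know the number of
parameters only when $\delta\notin\Sigma$ or Proposition~\ref{proVan} applies.
Section~\ref{secEven} shows that it can exceed $\nu_{k,s}$ in the remaining cases, and we have
not determined the excess. We have also left aside formulas that use an orientation, and the case
$n=2$, where the algebra of conformal vector fields is infinite-dimensional.

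\end{document}
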